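\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\diam}{diam}

\title[Variational principles without hyperbolicity]
{Entropies along Disks and Variational Principles without Hyperbolicity}
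\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Hua and Wu proved a variational principle for the entropy along the unstable foliation of a partially hyperbolic diffeomorphism. We remove the hyperbolicity in two ways. First, the principle holds, for entropy and for pressure, along every continuous foliation invariant under a homeomorphism. Second, for a $C^\infty$ diffeomorphism no foliation is needed: for each $k$, the largest topological entropy of a smooth $k$-disk equals the largest metric entropy conditioned on a partition into pieces of $k$-disks. The maximum is attained by an ergodic measure and by embedded disks in its unstable manifolds. It also equals the largest volume growth in dimensions at most $k$, which answers a question of Buzzi for diffeomorphisms. The second principle fails in every finite class of smoothness.
\end{abstract}

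\maketitle

\section{Introduction}

Topological entropy counts all the orbits of a map. Finer invariants arise when one counts only the orbits that start on a disk of a prescribed kind, and one would like to compute these from invariant measures. Hu, Hua and Wu \cite{HHW} did so for the local unstable leaves of a $C^1$ partially hyperbolic diffeomorphism. Their unstable metric entropy is the growth rate of $H_\mu(\alpha_0^{n-1}|\eta)$, where $\eta$ is a partition into pieces of unstable leaves. Their variational principle \cite[Theorem~D]{HHW} states that its supremum over invariant measures is the unstable topological entropy, which they also identify with the volume growth of \cite{HSX}. Our aim is to show that a principle of this form requires no hyperbolicity.

The theory has been extended to pressure by Hu, Wu and Zhu \cite{HWZ}, to invariant laminations of $C^{1+\alpha}$ diffeomorphisms by Hu and Wu \cite{HW}, and to foliations that expand in a weak sense by Dong and Qiao \cite{DQ}. See also \cite{Ya,GTY} for the metric side. As far as we know, all the existing versions work with expansion along the leaves, either uniform or in the sense of Pesin theory. In Theorem~A we obtain the \emph{variational principle along an arbitrary invariant foliation}. The map is only a homeomorphism, and the leaves may be expanded, contracted, or neither.

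A general diffeomorphism has no invariant foliation of a given dimension $k$. The natural topological invariant is then Buzzi's \emph{$k$-dimensional entropy} $h^k_\tp(f)$, the supremum of the entropies of all smooth $k$-disks \cite{Bu1,Bu2}. The problem of finding a variational principle for it is raised in \cite{Bu2}. The partial entropies of Ledrappier and Young \cite{LY} do not suffice. For instance, the product of the cat map with itself has $h^1_\tp>0$ and no one-dimensional strong unstable manifolds. Theorem~B shows that the definition of \cite{HHW} does suffice, once $\eta$ is allowed to be any partition into pieces of $k$-disks. It gives a \emph{variational principle in every dimension for every $C^\infty$ diffeomorphism}, and the supremum is attained.

For $C^\infty$ maps the topological entropy is the largest volume growth of a disk, by the theorems of Yomdin \cite{Yo} and Newhouse \cite{Ne}. Cogswell \cite{Co} and Zang \cite{Za} bounded metric entropies by the volume growth of unstable manifolds. Buzzi asked whether $h^k_\tp(f)$ is bounded by the volume growth in dimensions at most $k$ \cite[Section~4.1]{Bu2}. Theorem~C gives a positive answer for diffeomorphisms, with equality realized by a single embedded disk. Finally, Theorem~D shows that Theorem~B is false for $C^r$ diffeomorphisms, for every finite $r$. So one may give up the smoothness or the foliation, but not both. We do not treat non-invertible maps, nor the stronger form of Buzzi's question that concerns the subdisks of one given disk.

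Our proofs follow Misiurewicz's averaging argument \cite{Mi}, but they keep track of the piece of disk on which the orbit lies. The limit is a stationary process of points and pieces, in the spirit of Furstenberg's CP-chains \cite{Fu}. In the smooth case the pieces are Yomdin's charts. Ben Ovadia and Burguet \cite{BOB} used limits of such charts to construct generalized $u$-Gibbs measures on expanding embedded disks. Here the charts may be singular and nothing is assumed about their expansion. The main new step is that the limiting pieces lie in algebraic subsets of unstable manifolds, in the normal form coordinates of \cite{KS,Me}. This removes the singularities. A second passage to the limit, in which the degree is bounded in terms of the Lyapunov exponents, removes the error term of Yomdin's theory.

Section~\ref{Sdef} contains the definitions and the results. The tools concerning conditional entropy are developed in Section~\ref{Scond}. Theorems A, B, C and D are proved in Sections \ref{Sfol}, \ref{Sdim}, \ref{Svol} and \ref{Sex} respectively.

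\section{Definitions and statements of main results}\label{Sdef}

Throughout, $f$ is a homeomorphism of a closed connected smooth manifold $M$, and $\varphi:M\to\R$ is continuous. The sets of invariant and of ergodic probability measures are $\M_f(M)$ and $\M_f^e(M)$. We write $S_n\varphi=\sum_{i<n}\varphi\circ f^i$, $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$ and $B_n(x,\e)=\{y:d_n(x,y)<\e\}$. A set is $(n,\e)$ separated if its points are at $d_n$-distance at least $\e$ from each other. For a compact set $K$ let
\[
Z_n(K,\e)=\sup_E\sum_{y\in E}e^{S_n\varphi(y)},\qquad
P(f,\varphi,K)=\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log Z_n(K,\e),
\]
where $E$ runs over the $(n,\e)$ separated subsets of $K$. Put $h_\tp(f,K)=P(f,0,K)$. For $\mu\in\M_f(M)$ and a measurable partition $\eta$ we set, following \cite{HHW},
\[
h_\mu(f|\eta)=\sup_\alpha\limsup_{n\to\infty}\frac1nH_\mu(\alpha_0^{n-1}|\eta),
\qquad \alpha_0^{n-1}=\bigvee_{i=0}^{n-1}f^{-i}\alpha,
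\]
the supremum being over finite Borel partitions.

Let $W$ be a $C^0$ foliation of dimension $k$ and codimension $q$. It is \emph{invariant} if $f$ maps leaves into leaves. Fix finitely many foliation charts $\phi_l:\R^k\times\R^q\to M$ such that the sets $\phi_l((-1,1)^{k+q})$ cover $M$. We call $\phi_l([-1,1]^{k+q})$ a \emph{box}, and the sets $\phi_l([-1,1]^k\times\{y\})$ contained in it its \emph{plaques}. Let $\mathcal P^W$ consist of the partitions obtained from a finite Borel partition by cutting each element along the plaques of a box that contains it.

\begin{definition}
The \emph{pressure along $W$} and the \emph{metric entropy along $W$} are
\[
P^W(f,\varphi)=\sup_{K\text{ a plaque}}P(f,\varphi,K),\qquad
h^W_\mu(f)=h_\mu(f|\eta),\quad\eta\in\mathcal P^W.
\]
\end{definition}

These numbers depend neither on $\eta$ nor on the charts; see Section~\ref{Sfol}.

\begin{TheoremA}
Let $f$ be a homeomorphism and $W$ an invariant $C^0$ foliation. Then
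\[
P^W(f,\varphi)=\sup\Big\{h^W_\mu(f)+\int\varphi\,d\mu:\ \mu\in\M_f(M)\Big\},
\]
and the supremum may be restricted to $\M^e_f(M)$.
\end{TheoremA}

\begin{remark}
If $W$ is the unstable foliation of a partially hyperbolic diffeomorphism, then $h^W_\mu(f)=h^u_\mu(f)$ by definition, and $P^W(f,0)=h^u_\tp(f)$ by the description of $h^u_\tp(f)$ through open covers in \cite{HHW}. Thus Theorem~A contains \cite[Theorem~D]{HHW}. It applies equally to invariant center and center-unstable foliations. For the foliation with one leaf it is the classical variational principle, so the supremum need not be attained.
\end{remark}

We now drop the foliation. A \emph{$k$-disk} is a $C^\infty$ map $\sigma:[0,1]^k\to M$, not necessarily an immersion. We use the same word for its image. A $0$-disk is a point, and a disk of dimension less than $k$ is also the image of a $k$-disk.

\begin{definition}
The \emph{$k$-dimensional pressure} and \emph{$k$-dimensional metric entropy} are
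\[
P^k(f,\varphi)=\sup_{\sigma}P\big(f,\varphi,\sigma([0,1]^k)\big),\qquad
h^k_\mu(f)=\sup_\eta h_\mu(f|\eta).
\]
Here $\sigma$ runs over the $k$-disks, and $\eta$ over the measurable partitions such that $\mu$-almost every element is contained in a $k$-disk. We put $h^k_\tp(f)=P^k(f,0)$.
\end{definition}

The Pesin unstable manifold of $x$ is
\[
W^u(x)=\Big\{y:\limsup_{n\to\infty}\frac1n\log d(f^{-n}x,f^{-n}y)<0\Big\}.
\]

\begin{TheoremB}
Let $f$ be a $C^\infty$ diffeomorphism and $1\le k\le\dim M$. Then
\[
P^k(f,\varphi)=\max\Big\{h^k_\mu(f)+\int\varphi\,d\mu:\ \mu\in\M_f(M)\Big\}.
\]
Moreover, $P^k(f,\varphi)=h_\nu(f|\eta)+\int\varphi\,d\nu$ for some ergodic $\nu$ and some measurable partition $\eta$ such that, for $\nu$-a.e.\ $x$, the element $\eta(x)$ lies in an embedded disk of dimension at most $k$ inside $W^u(x)$.
\end{TheoremB}

The \emph{volume growth} of an $\ell$-disk $\sigma$ is
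\[
\chi(f,\sigma)=\limsup_{n\to\infty}\frac1n\log\int_{[0,1]^\ell}\big\|{\textstyle\bigwedge^\ell}D_t(f^n\circ\sigma)\big\|\,dt.
\]
It is $0$ for a point. Let $\chi_\ell(f)$ be its supremum over all $\ell$-disks.

\begin{TheoremC}
Let $f$ be a $C^\infty$ diffeomorphism and $1\le k\le\dim M$. Then
\[
h^k_\tp(f)=\max_{0\le\ell\le k}\chi_\ell(f).
\]
Moreover, there are an ergodic $\nu$ and $\ell\le k$ such that $\nu$-a.e.\ $x$ lies on an embedded $\ell$-disk $\Gamma\subset W^u(x)$ with
\[
\chi(f,\Gamma)=h_\tp(f,\Gamma)=h^k_\nu(f)=h^k_\tp(f).
\]
\end{TheoremC}

The smoothness assumed in Theorem~B is optimal. Let $\lambda_0=(3+\sqrt5)/2$.

\begin{TheoremD}
For every integer $r\ge1$ there is a $C^r$ diffeomorphism $f$ of $\T^5$ with
\[
h^1_\tp(f)\ge\tfrac43\log\lambda_0,\qquad h^1_\mu(f)\le\log\lambda_0\quad\text{for all }\mu\in\M_f(\T^5).
\]
The second inequality persists if $C^1$ curves are allowed in the definition of $h^1_\mu(f)$.
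\end{TheoremD}

\section{Conditional metric entropy}\label{Scond}

We use the language of random variables, and $H(\cdot|\cdot)$ denotes conditional Shannon entropy. Probability spaces are standard and completed, and conditional probabilities are regular. In particular analytic sets, such as the family of compact sets that lie in an embedded disk, are measurable. Let $\K$ be the compact space of nonempty compact subsets of $M$ with the Hausdorff metric.

\subsection{An upper bound}

\begin{lemma}\label{Lupper}
Let $(x,K)$ be a random element of $M\times\K$ such that $x\in K$ and $P(f,\varphi,K)\le c$ almost surely. Suppose that the average $\mu_n$ of the laws of $x,\dots,f^{n-1}x$ converges in total variation to $\mu$. Then for every finite Borel partition $\alpha$,
\[
\limsup_{n\to\infty}\frac1nH\big(\alpha_0^{n-1}(x)\,|\,K\big)+\int\varphi\,d\mu\le c.
\]
In particular, if $\mu\in\M_f(M)$ and almost every element of $\eta$ lies in a compact set of pressure at most $c$, then $h_\mu(f|\eta)+\int\varphi\,d\mu\le c$.
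\end{lemma}

\begin{proof}
Let $\delta>0$. Choose compact sets $C_A\subset A$, $A\in\alpha$, such that the partition $\gamma$ formed by $\bigcup_AC_A$ and the sets $A\setminus C_A$ has $H_\mu(\gamma)<\delta$. Take $\e$ such that the sets $C_A$ are more than $2\e$ apart and $\varphi$ varies by less than $\delta$ between $\e$-close points.

For $K\in\K$, take a maximal $(n,\e)$ separated set $E\subset K$ and a Borel map $\pi:K\to E$ with $d_n(y,\pi y)<\e$. Then $\pi y$ and $\gamma_0^{n-1}(y)$ determine $\alpha_0^{n-1}(y)$. Using $\sum p_i(b_i-\log p_i)\le\log\sum e^{b_i}$ for probability vectors $(p_i)$, we get for every probability measure $\nu$ on $K$
\[
H_\nu(\alpha_0^{n-1})+\int S_n\varphi\,d\nu\le\log Z_n(K,\e)+n\delta+H_\nu(\gamma_0^{n-1}).
\]
Apply this to the conditional laws of $x$ given $K$ and integrate. By subadditivity and concavity, the last term contributes at most $nH_{\mu_n}(\gamma)$. The functions $K\mapsto\frac1n\log Z_n(K,\e)$ are upper semi-continuous and uniformly bounded. So Fatou's lemma bounds the left side of the asserted inequality by $c+2\delta$.

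For the last statement, let $x$ have law $\mu$ and let $K$ be the support of the conditional measure $\mu^\eta_x$, which is a function of $\eta(x)$.
\end{proof}

\subsection{Stationary chains}

Let $g=f^N$ with $N\ge1$, let $T$ be a compact metric space, and let $\alpha$ be a finite or countable Borel partition of $M$.

\begin{definition}
A \emph{chain} for $g$ is a stationary process $(x_i,\tau_i)_{i\in\mathbb Z}$ in $M\times T$, with law $\PP$, such that $x_{i+1}=gx_i$ and the symbols $a_i=\alpha(x_i)$ have finite entropy. Its \emph{marginal} is the law of $x_0$. Let $\F_i$ be the $\sigma$-algebra generated by all $\tau_l$ and $a_{l-1}$ with $l\le i$. The \emph{entropy} of the chain is
\[
h(\PP)=H(a_0|\F_0).
\]
\end{definition}

We denote by $K_i$ the support of the conditional law of $x_i$ given $\F_i$. Since $\F_i\subset\F_{i+1}$, almost surely
\begin{equation}\label{fK}
x_i\in K_i,\qquad K_{i+1}\subset gK_i.
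\end{equation}

\begin{lemma}\label{Llimit}
Let $n_j\to\infty$. For each $j$ let $x$ be a random point of $M$ and let $\tau_0,\dots,\tau_{n_j}$ be random elements of $T$, all depending on $j$. Put $x_i=g^ix$, $a_i=\alpha(x_i)$ and
\[
\Sigma_j=\sum_{i=0}^{n_j-1}H(a_i\,|\,\tau_0,\dots,\tau_i,a_0,\dots,a_{i-1}).
\]
Let $\pi_j$ be the average of the laws of $(x_i,\tau_i,\tau_{i+1})$ over $0\le i<n_j$, and let $\mu_j$ be its projection to $M$. Suppose that for some probability measure $\mu$ we have $\mu_j|_A\to\mu|_A$ weakly for each $A\in\alpha$, and $H_{\mu_j}(\alpha)\to H_\mu(\alpha)<\infty$.

Then there is a chain with marginal $\mu$ and $h(\PP)\ge\liminf_j\Sigma_j/n_j$, for which the law of $(x_0,\tau_0,\tau_1)$ is a weak limit point of $(\pi_j)$.
\end{lemma}

\begin{proof}
Set $\tau_i$ and $a_i$ equal to constants for $i<0$ and for $i>n_j$. Let $I$ be uniform on $\{0,\dots,n_j-1\}$ and independent of the rest. We regard the symbols as points of the one-point compactification of the discrete set $\alpha$. Along a subsequence the laws of $(x_{I+i},\tau_{I+i},a_{I+i})_{i\in\mathbb Z}$ converge to a stationary law $\PP$. Under $\PP$ we have $x_{i+1}=gx_i$. By the hypothesis on $\mu_j|_A$, the point $x_0$ has law $\mu$ and $a_0=\alpha(x_0)$.

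Fix $q$ and let $Y_i=(\tau_{i-q},\dots,\tau_i,a_{i-q},\dots,a_{i-1})$. Then
\[
\Sigma_j/n_j\le H(a_I|Y_I,I)\le H(a_I|Y_I).
\]
The last term is $H_{\mu_j}(\alpha)$ minus the mutual information of $a_I$ and $Y_I$. Mutual information is lower semi-continuous under weak convergence. Hence $\liminf\Sigma_j/n_j\le H_\PP(a_0|Y_0)$, and the right side decreases to $h(\PP)$ as $q\to\infty$.
\end{proof}

\begin{lemma}\label{Lerg}
The entropy of a chain is the mean of the entropies of its ergodic components.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the invariant $\sigma$-algebra and let $A\in\mathcal I$. By stationarity, $\PP(A|\F_1)$ and its projection $\PP(A|\F_0)$ have the same $L^2$ norm, so they are equal. Thus $a_0$ and $\mathcal I$ are conditionally independent given $\F_0$, and $H(a_0|\F_0)=H(a_0|\F_0\vee\mathcal I)$.
\end{proof}

\subsection{Local entropy}

The following notion is a conditional form of the lower bound of Brin and Katok \cite{BK}.

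\begin{definition}
A random point $x$ has \emph{local entropy at least $h$ given $\F$} if for every $h'<h$ there are $\e>0$ and events $G_1\subset G_2\subset\cdots$ with $\PP(G_n)\to1$ such that, almost surely,
\begin{equation}\label{floc}
\PP\big(G_n\cap\{x\in B_n(y,\e)\}\,\big|\,\F\big)\le e^{-nh'}\quad\text{for all }n\ge1,\ y\in M.
\end{equation}
\end{definition}

\begin{lemma}\label{Lloc}
For an ergodic chain for $g=f^N$, the point $x_0$ has local entropy at least $h(\PP)/N$ given $\F_0$.
\end{lemma}

\begin{proof}
We may assume $h(\PP)>0$. Let $0<2\delta<h(\PP)$, let $\mu$ be the marginal, and take $t\in(0,1)$ with $\log(1-t)>-\delta$. Choose compact sets $C_A\subset A$, $A\in\alpha$, all but finitely many of them empty, and let $C$ be their union. Put $\psi=1-t$ on $C$ and $\psi(z)=t\mu(\alpha(z))$ off $C$. Since $H_\mu(\alpha)<\infty$, we can make the choice so that $\int\log\psi\,d\mu>-2\delta$. Let the sets $C_A$ be more than $2\e$ apart.

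Given $y$, choose $b_i\in\alpha$ containing $B(g^iy,\e)\cap C$. Define probability vectors on $\alpha$ by $w_i(A)=(1-t)1_{\{A=b_i\}}+t\mu(A)$. Let $q_i$ be the value of $\PP(a_i=A|\F_i)$ at $A=a_i$, and let
\[
R_l=\prod_{i=0}^{l-1}\frac{w_i(a_i)}{q_i}.
\]
The $i$th factor is $\F_{i+1}$-measurable, and its expectation given $\F_i$ is at most $1$. Hence $\EE(R_l|\F_0)\le1$. Almost surely this holds for all the countably many words $b_0\dots b_{l-1}$ at once.

If $x_0\in B_n(y,\e)$ and $l=\lceil n/N\rceil$, then $w_i(a_i)\ge\psi(x_i)$ for $i<l$. Let $G_n$ be the event that
\[
\sum_{i<l}\log\frac{\psi(x_i)}{q_i}\ge l\,(h(\PP)-2\delta)\quad\text{for all }l\ge n/N.
\]
By Birkhoff's theorem $\PP(G_n)\to1$. Markov's inequality for $R_{\lceil n/N\rceil}$ gives \eqref{floc} with $h'=(h(\PP)-2\delta)/N$.
\end{proof}

\begin{lemma}\label{Lprop}
Suppose that $x$ has local entropy at least $h$ given $\F$.
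\begin{enumerate}
\item[(i)] This remains true if $\PP$ is replaced by a probability measure $\PP'\ll\PP$, and $\F$ by $\F\vee\sigma(U)$ with $U$ countably valued.
\item[(ii)] If $h>0$, the conditional laws of $x$ given $\F$ have no atoms.
\item[(iii)] For each $h'<h$ there is $\e>0$ with the following property. If $Y_n$ is countably valued, $y_n$ is an $\F\vee\sigma(Y_n)$-measurable point, and $\PP(x\in B_n(y_n,\e))\to1$, then
\[
\liminf_{n\to\infty}\frac1nH(Y_n|\F)\ge h'.
\]
The same $\e$ serves for all the modifications in (i).
\end{enumerate}
In particular, (iii) applies to $Y_n=\alpha_0^{n-1}(x)$ when $\alpha$ is finite and $\diam\alpha<\e$.
\end{lemma}

\begin{proof}
Fix $h'<h''<h$, and take $\e$ and $G_n$ corresponding to $h''$.

(i) Let $w=d\PP'/d\PP$, and let $v=\EE(w1_{\{U=u\}}|\F)$ on $\{U=u\}$. Then $v>0$ almost surely for $\PP'$. On $\{U=u\}$ the new conditional probability has density $w1_{\{U=u\}}/v$ with respect to the old one. So \eqref{floc} holds for $h'$, with the same $\e$ and with the events $G_n\cap\{w\le e^{n(h''-h')}v\}$.

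(ii) Let $n\to\infty$ in \eqref{floc}.

(iii) We may assume $h'>0$. Put $G=G_n\cap\{x\in B_n(y_n,\e)\}$. By \eqref{floc}, $\PP(G\cap\{Y_n=s\}|\F)\le e^{-nh'}$ for every value $s$. Therefore
\[
H(Y_n|\F)+\log2\ge H(Y_n,1_G|\F)\ge nh'\,\PP(G).\qedhere
\]
\end{proof}

\subsection{From random sets to partitions}

A chain attaches to a point a random set containing it. To obtain a partition we must remove the randomness. The argument is a variant of the purification of Dvoretzky, Wald and Wolfowitz \cite{DWW}.

\begin{proposition}\label{Ppure}
Let $(x,K)$ be a random element of $M\times\K$ with $x\in K$, where $x$ has law $\mu\in\M_f(M)$ and $K$ is $\F$-measurable. Suppose that $x$ has local entropy at least $h>0$ given $\F$. Then there is a Borel map $\kappa:M\to\K$ such that $y\in\kappa(y)$ for $\mu$-a.e.\ $y$, the measure $\kappa_*\mu$ is absolutely continuous with respect to the law of $K$, and the partition $\eta$ into level sets of $\kappa$ satisfies $h_\mu(f|\eta)\ge h$.
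\end{proposition}

\begin{proof}
Call $\PP'\ll\PP$ \emph{admissible} if $x$ has law $\mu$ under $\PP'$.

\smallskip
\emph{Claim.} Let $\PP'$ be admissible and $\delta>0$. Let $\gamma$ and $\beta=\{B_1,\dots,B_q\}$ be finite Borel partitions of $M$ and $\K$. Then there is an admissible $\PP''\ll\PP'$ under which $\beta(K)$ is a function of $x$, and such that the laws of $(\gamma(x),K)$ under $\PP'$ and $\PP''$ are $\delta$-close in total variation.

\smallskip
Put $p_i(y)=\PP'(K\in B_i|x=y)$. Let $\zeta$ be a finite Borel partition of $M$, and let $(U_C)_{C\in\zeta}$ be auxiliary independent uniform variables in $[0,1)$. Define $b(y)=i$ if
\[
p_1(y)+\dots+p_{i-1}(y)\le U_{\zeta(y)}<p_1(y)+\dots+p_i(y).
\]
For $K\in B_i$ let $w(y,K)=1/p_i(y)$ if $b(y)=i$, and $w(y,K)=0$ otherwise. For every value of $(U_C)$, the measure $\PP''=w(x,K)\PP'$ is admissible, and under it $\beta(K)=B_{b(x)}$.

Let $\nu_K$ be the law of $x$ given $K$ under $\PP'$. It has no atoms, by Lemma~\ref{Lprop}. For almost every $K\in B_i$ we have $p_i>0$ $\nu_K$-almost everywhere, and at such points $w(\cdot,K)$ has mean $1$ with respect to $(U_C)$. For $A\in\gamma$ and $t>0$, a variance estimate on $\{p_i\ge t\}$ gives
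\[
\EE_U\Big|\int_A(w(\cdot,K)-1)\,d\nu_K\Big|\le\frac1t\Big(\sum_{C\in\zeta}\nu_K(C)^2\Big)^{1/2}+2\nu_K(p_i<t).
\]
So the left side, which is at most $2$, tends to $0$ with $\diam\zeta$. Sum over $A$ and integrate over $K$. The result is the expected distance between the two laws, and the claim follows by dominated convergence.

\smallskip
By Lemma~\ref{Lprop} there are finite partitions $\alpha^{(l)}$, $l\ge1$, such that
\[
\liminf_{n\to\infty}\frac1nH_{\PP'}\big((\alpha^{(l)})_0^{n-1}(x)\,|\,K\big)\ge h-\frac1l
\]
for every admissible $\PP'$. Put $\PP_0=\PP$. Given $\PP_{j-1}$, choose $n_j\ge j$ such that
\begin{equation}\label{fpure}
H\big((\alpha^{(l)})_0^{n_j-1}(x)\,|\,K\big)>n_j(h-2/l),\qquad l\le j,
\end{equation}
under $\PP_{j-1}$. Let $\gamma_j$ be a finite partition refining $\gamma_{j-1}$ and the partitions that appear in \eqref{fpure}. The conditional entropy of a variable with values in a fixed finite set is continuous in total variation. So there is $0<\delta_j\le\delta_{j-1}/2$ such that \eqref{fpure} holds for every law of $(\gamma_j(x),K)$ within $2\delta_j$ of the present one. Let $\beta_j$ be a finite partition of $\K$ refining $\beta_{j-1}$, with diameter less than $1/j$. The claim, applied to $\gamma_j,\beta_j,\delta_j$, gives $\PP_j\ll\PP_{j-1}$.

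Under $\PP_j$ we have $K\in b_j(x)$ for some Borel map $b_j:M\to\beta_j$. The sets $b_j(y)$ decrease for almost every $y$; let $\kappa(y)$ be the common point of their closures. Under $\PP_j$ the set $K$ is within $1/j$ of $\kappa(x)$, so $y\in\kappa(y)$ almost everywhere. For fixed $i$, the laws of $(\gamma_i(x),K)$ under $\PP_j$ form a Cauchy sequence in total variation, and they converge weakly to the law of $(\gamma_i(y),\kappa(y))$ under $\mu$. This gives the absolute continuity. The limit is within $2\delta_i$ of the law under $\PP_{i-1}$. Hence $H_\mu((\alpha^{(l)})_0^{n_i-1}|\eta)>n_i(h-2/l)$ for all $i\ge l$, and $h_\mu(f|\eta)\ge h$.
\end{proof}

\section{The variational principle along a foliation}\label{Sfol}

\begin{lemma}\label{Lplaque}
There is $r_0>0$ such that if $K$ is a subset of a plaque and $\diam K\le r_0$, then $fK$ lies in a plaque and $K$ meets at most one plaque of each box.
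\end{lemma}

\begin{proof}
The set $K$ lies in a connected subset $K'$ of its plaque whose diameter tends to $0$ with $r_0$, uniformly in $K$. For small $r_0$, the set $fK'$ lies in a box, and $K'$ lies in the image of $\phi_l$ whenever it meets the $l$th box. A leaf meets only countably many slices $\phi_l(\R^k\times\{y\})$. So a connected subset of a leaf that lies in the image of $\phi_l$ lies in one slice.
\end{proof}

Consequently, for $\eta\in\mathcal P^W$ there is a number $c(\eta)$ such that every plaque meets at most $c(\eta)$ elements of $\eta$. Thus $H_\mu(\eta|\eta')\le\log c(\eta)$ for all $\eta'\in\mathcal P^W$, and $h_\mu(f|\eta)$ does not depend on $\eta$. Taking the union of two systems of charts, we see that $h^W_\mu(f)$ does not depend on the charts. Neither does $P^W(f,\varphi)$, because a plaque of one system is covered by finitely many plaques of the other.

\begin{proof}[Proof of Theorem A]
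Lemma~\ref{Lupper} gives $h^W_\mu(f)+\int\varphi\,d\mu\le P^W(f,\varphi)$ for every $\mu\in\M_f(M)$.

Conversely, fix a plaque $K$ and $\e>0$, and let $P_\e=\limsup_n\frac1n\log Z_n(K,\e)$. Choose $n_j\to\infty$ and $(n_j,\e)$ separated sets $E_j\subset K$ that realize this growth rate. Let $x=x^j$ be a random point of $E_j$, with probabilities proportional to $e^{S_{n_j}\varphi}$. Then
\begin{equation}\label{fGibbs}
H(x)+\EE\,S_{n_j}\varphi(x)=\log\sum_{y\in E_j}e^{S_{n_j}\varphi(y)}.
\end{equation}
Along a subsequence, the averages of the laws of $x_i=f^ix$, $i<n_j$, converge to a measure $\mu$. Take a finite partition $\alpha$ with $\mu(\partial\alpha)=0$ and $\diam\alpha<\min(\e,r_0)$.

Let $T\subset\K$ be the closed family of compact sets contained in a plaque. Put
\[
\tau_0=K,\qquad\tau_{i+1}=f(\tau_i\cap\overline{a_i}).
\]
Then $x_i\in\tau_i$, and $\tau_i\in T$ by Lemma~\ref{Lplaque}. The set $\tau_i$ is a function of $a_0,\dots,a_{i-1}$, and the word $a_0\dots a_{n_j-1}$ determines $x$. So $\Sigma_j=H(x)$. Lemma~\ref{Llimit} gives a chain for $f$ with $x_0\in\tau_0$ and $h(\PP)+\int\varphi\,d\mu\ge P_\e$. By Lemma~\ref{Lerg} we may replace it by an ergodic component with the same properties, whose marginal we call $\nu$.

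Let $\eta\in\mathcal P^W$. Given $\F_0$, the element $\eta(x_0)$ takes at most $c(\eta)$ values, since $x_0\in\tau_0$. Hence
\begin{align*}
H_\nu(\alpha_0^{n-1}|\eta)&\ge H(a_0,\dots,a_{n-1}|\F_0)-\log c(\eta)\\
&\ge\sum_{i<n}H(a_i|\F_i)-\log c(\eta)=n\,h(\PP)-\log c(\eta).
\end{align*}
So the ergodic measure $\nu$ satisfies $h^W_\nu(f)+\int\varphi\,d\nu\ge P_\e$. Now take the supremum over $\e$ and $K$.
\end{proof}

\section{The variational principle in dimension $k$}\label{Sdim}

In this section and the next, $f$ is a $C^\infty$ diffeomorphism, $Q=[0,1]^k$, and $P^k=P^k(f,\varphi)$, which is finite. We embed $M$ in some $\R^m$, with the Euclidean distance $d$ and the induced Riemannian metric. We extend $f$ to a compactly supported smooth map of $\R^m$, with Lipschitz constant $L\ge1$. For a $C^r$ map put $\|\sigma\|_r=\max_{1\le s\le r}\sup\|D^s\sigma\|$.

\subsection{Unstable manifolds and normal forms}

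Let $\nu$ be ergodic, with $u\ge0$ positive Lyapunov exponents counted with multiplicity. Let $\lambda>0$ be smaller than all of these. There is an invariant set $X$ of full measure such that, for $x\in X$, the set $W^u(x)$ is a $C^\infty$ injectively immersed copy of $\R^u$ with the properties below. We write $d^u$ for its intrinsic distance. Compactness and neighborhoods in $W^u(x)$ refer to $d^u$.

\begin{enumerate}
\item[(U1)] For every compact $Y\subset W^u(x)$ there is $C$ such that $d^u(f^{-n}x,f^{-n}y)\le Ce^{-\lambda n}d^u(x,y)$ for all $y\in Y$ and $n\ge0$.
\item[(U2)] For every $\chi>0$ and every neighborhood $U$ of $x$ in $W^u(x)$, there is $c>0$ such that $U$ contains each $y\in M$ with $d(f^{-n}x,f^{-n}y)\le ce^{-\chi n}$ for all $n\ge0$.
\item[(U3)] There are an integer $d_0$ and $C^\infty$ diffeomorphisms $\Psi_x:\R^u\to W^u(x)$, measurable in $x$, with $\Psi_x(0)=x$, such that $\Psi_{f^nx}^{-1}\circ f^n\circ\Psi_x$ is a polynomial map of degree at most $d_0$ for every $n\in\mathbb Z$. Moreover, $\Psi_y^{-1}\circ\Psi_x$ is polynomial for $y\in W^u(x)\cap X$.
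\end{enumerate}

Properties (U1) and (U2) belong to the stable manifold theorem \cite[Theorem~6.1]{Ru}. Property (U3) is the normal form theorem of Kalinin and Sadovskaya \cite[Theorem~2.5 and Corollary~2.4]{KS}, applied to $f^{-1}$. The degree is bounded because invertible sub-resonance polynomials are closed under composition and inversion.

By (U3), each of these unstable manifolds has a Zariski topology that is independent of the base point, and $f$ maps algebraic sets to algebraic sets of the same dimension. We recall that the singular points of a real algebraic set $V$ of dimension $\ell$ form an algebraic set of smaller dimension, and that $V$ is a smooth $\ell$-dimensional submanifold near each of its other points \cite[Section~3.3]{BCR}.

Let $\V_q$ be the family of sets
\[
\{z\in\R^u:\ F_J(z_J)=0\text{ for all }J\subset\{1,\dots,u\}\text{ with }\#J=k+1\},
\]
where each $F_J$ is a nonzero polynomial of degree at most $q$ in the variables $z_J=(z_i)_{i\in J}$. If $u\le k$, then $\V_q=\{\R^u\}$.

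\begin{lemma}\label{Lalg}
\begin{enumerate}
\item[(i)] Every member of $\V_q$ has dimension at most $k$.
\item[(ii)] Every sequence in $\V_q$ has a subsequence $(V^{(n)})$ such that one member of $\V_q$ contains all limits of sequences $z_n\in V^{(n)}$.
\item[(iii)] For every $s$ there is $q(s)$ such that the image of any polynomial map $p:\R^k\to\R^u$ of degree at most $s$ lies in a member of $\V_{q(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any $k+1$ coordinates are algebraically dependent on each irreducible component. (ii) Normalize the polynomials $F_J$ and pass to the limit. (iii) The linear map $F\mapsto F\circ p_J$ sends a space of dimension $\binom{q+k+1}{k+1}$ into one of dimension $\binom{qs+k}{k}$. It has a kernel once $q$ is large in terms of $s$ and $k$.
\end{proof}

\subsection{Algebraic chains}

An ergodic chain for $f^N$ with marginal $\mu'$ is said to lie \emph{over} the $f$-ergodic measure $\nu=\frac1N\sum_{i<N}f^i_*\mu'$. Note that $\mu'\le N\nu$.

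\begin{definition}
Such a chain is \emph{algebraic} if, almost surely, $K_0$ is a compact subset of $W^u(x_0)$ whose Zariski closure $V_0$ has dimension at most $k$.
\end{definition}

The set $V_0$ is determined by $K_0$. It depends measurably on $(x_0,K_0)$, as do its dimension and singular set, since the polynomials of each degree that vanish on $\Psi_{x_0}^{-1}K_0$ do. Define $V_i$ in the same way. By \eqref{fK} we have $V_{i+1}\subset f^NV_i$. So $\dim V_i$ is almost surely constant, by ergodicity.

\begin{lemma}\label{Lchain}
An algebraic chain for $f^N$ over $\nu$ has the following properties.
\begin{enumerate}
\item[(i)] With positive probability, $x_0$ is a nonsingular point of $V_0$.
\item[(ii)] There are a countably valued variable $U$ and an $\F_0\vee\sigma(U)$-measurable compact set $K\ni x_0$ that almost surely lies in an embedded disk of dimension at most $k$ inside $W^u(x_0)$.
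\item[(iii)] $h(\PP)/N+\int\varphi\,d\nu\le P^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The singular set is a proper algebraic subset of $V_0$. So its complement meets $K_0$ in a nonempty relatively open set. This set has positive conditional probability, because $K_0$ is the support of the conditional law.

(ii) Consider the event that some neighborhood of $x_i$ in $K_i$ lies in such a disk inside $W^u(x_i)$. It has positive probability by (i), and it increases with $i$ by \eqref{fK}. By ergodicity it has probability one. Let $U$ be the first member of a countable base of $M$ such that $x_0\in U$ and $K=K_0\cap\overline U$ lies in such a disk.

(iii) By Lemmas \ref{Lloc} and \ref{Lprop}, the supremum over finite partitions $\alpha$ of $\liminf_n\frac1nH(\alpha_0^{n-1}(x_0)|K)$ is at least $h(\PP)/N$. Apply Lemma~\ref{Lupper}.
\end{proof}

\subsection{Reparametrizations}

We use the algebraic lemma of Yomdin and Gromov \cite{Gr,Bur} in the following form. For each $r$ there is a constant $C=C(r,k,m)$ such that, for every polynomial map $p:\R^k\to\R^m$ of degree at most $r$, the set $\{t\in Q:|p(t)|\le1\}$ is covered by the images of at most $C$ maps $\vartheta:Q\to Q$ of class $C^r$ with $\|\vartheta\|_r\le1$ and $\|p\circ\vartheta\|_r\le1$.

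The next lemma is Yomdin's basic step \cite{Yo}. We give the proof because we need the contraction rate of the reparametrizations.

\begin{lemma}\label{Lyom}
For every $r\ge2$ there is $C_r$ such that the following holds for every $N\ge1$ and some $\rho=\rho(r,N)>0$. Put $g=f^N$ and $b=\frac12L^{-N/r}$. Let $\sigma:Q\to M$ be $C^r$ with $\|\sigma\|_r\le\rho$, and let $A\subset M$ satisfy $\diam gA\le\rho$. Then $\sigma^{-1}A$ is covered by the images of at most $C_rL^{kN/r}$ maps $\theta:Q\to Q$ of class $C^r$ with $\|D\theta\|\le b$ and $\|g\circ\sigma\circ\theta\|_r\le\rho$.
\end{lemma}

\begin{proof}
By the chain rule, $\|D^r(g\circ\sigma)\|\le L^N\rho+O(\rho^2)\le2L^N\rho$ for small $\rho$. Cut $Q$ into $\lceil1/b\rceil^k$ equal cubes, and let $\psi$ be the homothety from $Q$ onto one of them. Fix $z\in gA$ and put $v=\rho^{-1}(g\circ\sigma\circ\psi-z)$. Then $\|D^rv\|\le2L^Nb^r\le1$.

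Let $p$ be the Taylor polynomial of $v$ of degree $r-1$ at $0$. The map $v-p$ and its derivatives up to order $r$ are bounded by a constant $C'=C'(r,k,m)$. Thus $(\sigma\circ\psi)^{-1}A\subset\{|p|\le1+C'\}$. The algebraic lemma for $p/(1+C')$ covers this set by a bounded number of maps $\vartheta$, and $\|v\circ\vartheta\|_r\le C''(r,k,m)$. Cut $Q$ once more into $\lceil C''\rceil^k$ equal cubes, with homotheties $\psi'$, and take $\theta=\psi\circ\vartheta\circ\psi'$.
\end{proof}

With $r,N,\rho,b,g$ as above, let $T$ be the $C^0$ closure of the set of $C^r$ maps $\sigma:Q\to M$ with $\|\sigma\|_r\le\rho$. It is compact.

\begin{proposition}\label{Palg}
Consider an ergodic chain for $g$ with values in $M\times T$. Suppose that, almost surely,
\begin{equation}\label{frel}
x_i\in\tau_i(Q),\qquad\tau_{i+1}=g\circ\tau_i\circ\theta_i\ \text{ for some $b$-Lipschitz }\theta_i:Q\to Q.
\end{equation}
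Then the chain is algebraic.
\end{proposition}

\begin{proof}
Put $Y=\tau_0(Q)$. It contains $K_0$, since $\tau_0$ is $\F_0$-measurable. By \eqref{frel}, $g^{-n}Y=\tau_{-n}(Q_n)$ for a set $Q_n\subset Q$ of diameter at most $\sqrt k\,b^n$. The maps in $T$ are $\rho$-Lipschitz. So, with $\chi=-\frac1N\log b>0$,
\begin{equation}\label{fback}
\diam f^{-i}(g^{-n}Y)\le C_0b^ne^{-\chi i}\qquad\text{for all }i,n\ge0.
\end{equation}

Let $U(z)=\Psi_z(\overline B(0,1))$. There are a constant $C$ and a set $\Lambda\subset X$ with $\PP(x_0\in\Lambda)>0$ such that, for $z\in\Lambda$:
\begin{itemize}
\item (U2) holds for $\chi$ and $U(z)$ with $c=1/C$;
\item $\|D\Psi_z\|\le C$ on $\overline B(0,2)$;
\item $\Psi_z^{-1}|_{U(z)}$ extends to a smooth map $\Theta_z:\R^m\to\R^u$ with $\|\Theta_z\|_r\le C$.
\end{itemize}
Almost surely $z=x_{-n}\in\Lambda$ for infinitely many $n$. For large such $n$, \eqref{fback} and (U2) give $g^{-n}Y\subset U(z)$. In particular $Y$ is a compact subset of $W^u(x_0)$.

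By Taylor's formula there is a polynomial map $p_n$ of degree less than $r$ with $|\Theta_z\circ\tau_{-n}-p_n|\le C_1b^{rn}$ on $Q_n$, where $C_1$ is independent of $n$. (The formula holds uniformly for the $C^r$ maps in $T$, hence also for their limits.) Thus every point of $g^{-n}Y$ is within $d^u$-distance $CC_1b^{rn}$ of $\Psi_zp_n(\R^k)$. Applying $g^n$, we find that every point of $Y$ is within $d^u$-distance
\[
CC_1(L^Nb^r)^n=CC_12^{-rn}
\]
of $g^n\Psi_zp_n(\R^k)$. By (U3) and Lemma~\ref{Lalg}(iii), this last set lies in $\Psi_{x_0}(V^{(n)})$ for some $V^{(n)}\in\V_{q(d_0r)}$. By Lemma~\ref{Lalg}(i) and (ii), $\Psi_{x_0}^{-1}Y$ lies in an algebraic set of dimension at most $k$.
\end{proof}

\subsection{Proof of Theorem B: the measure}

\begin{proposition}\label{Psup}
There is an ergodic measure $\nu$ such that for every $\delta>0$ there is an algebraic chain over $\nu$, for some power $f^N$, with $h(\PP)/N+\int\varphi\,d\nu\ge P^k-\delta$.
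\end{proposition}

\begin{proof}
The pressure of a finite union is the largest pressure of its members. By subdividing we can therefore find $k$-disks $\sigma_j$ with $\|\sigma_j\|_j\le1/j$ and pressure greater than $P^k-1/j$. Choose $\e_j<1$, integers $n_j\ge j(1+|\log\e_j|)$, and $(n_j,\e_j)$ separated sets $E_j\subset\sigma_j(Q)$ with
\[
\log\sum_{y\in E_j}e^{S_{n_j}\varphi(y)}\ge n_j(P^k-1/j).
\]
Let $x^j\in E_j$ be random as in \eqref{fGibbs}. Along a subsequence, the averages of the laws of $f^ix^j$, $i<n_j$, converge to some $\mu\in\M_f(M)$, and
\begin{equation}\label{fH}
\liminf_{j\to\infty}H(x^j)/n_j\ge P^k-\int\varphi\,d\mu.
\end{equation}
The measure $\mu$ is now fixed.

Given $\delta\in(0,1)$, choose $r$ and then $N$ so that $B=C_rL^{kN/r}$ satisfies $\log B\le N\delta^2$. Put $g=f^N$ and $n=\lceil n_j/N\rceil$. Along a further subsequence, the averages of the laws of $x_i=g^ix^j$, $i<n$, converge to a measure $\mu'$ with $\frac1N\sum_{i<N}f^i_*\mu'=\mu$. Take a finite partition $\alpha$ with $\mu'(\partial\alpha)=0$ and $\diam gA\le\rho$ for all $A\in\alpha$.

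For large $j$ we have $\|\sigma_j\|_r\le\rho$, and we put $\tau_0=\sigma_j$. Suppose that $\tau_i$ has been defined and $x_i\in\tau_i(Q)$. Take the family given by Lemma~\ref{Lyom} for the pair $(\tau_i,a_i)$, fixed once for each pair. Select from it a map $\theta_i$ with $x_i\in\tau_i\theta_i(Q)$, and put $\tau_{i+1}=g\circ\tau_i\circ\theta_i$. Then \eqref{frel} holds, and $H(\tau_{i+1}|\tau_i,a_i)\le\log B$.

The point $x^j$ lies in the image of $g^{-n}\circ\tau_n$, and the maps $f^s\circ g^{-n}\circ\tau_n$, $0\le s\le nN$, are $L^N\rho$-Lipschitz. So, given $\tau_n$, the point $x^j$ takes at most $(C/\e_j)^k$ values, with $C$ independent of $j$. The chain rule for entropy gives
\[
H(x^j)\le k\log(C/\e_j)+n\log B+\sum_{i<n}H(a_i|\tau_0,\dots,\tau_i,a_0,\dots,a_{i-1}).
\]
By \eqref{fH} and Lemma~\ref{Llimit} there is a chain for $g$ with marginal $\mu'$ and
\[
h(\PP)/N+\int\varphi\,d\mu\ge P^k-\delta^2.
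\]
The conditions \eqref{frel} are closed, by the Arzel\`a--Ascoli theorem, so they hold for this chain.

By Proposition~\ref{Palg}, almost every ergodic component $\PP_\omega$ is algebraic, over some ergodic measure $\nu_\omega$. The numbers $h(\PP_\omega)/N+\int\varphi\,d\nu_\omega$ are at most $P^k$ by Lemma~\ref{Lchain}(iii), and their mean is at least $P^k-\delta^2$ by Lemma~\ref{Lerg}. So they are at least $P^k-\delta$ with probability at least $1-\delta$. The distribution of $\nu_\omega$ is the ergodic decomposition of $\mu$, which does not depend on $\delta$. Since $\sum_{l\ge1}3^{-l}<1$, some ergodic component of $\mu$ serves for all $\delta=3^{-l}$.
\end{proof}

\subsection{Proof of Theorem B: the maximum}

The degrees of the algebraic sets obtained so far may tend to infinity as $\delta\to0$. We now magnify these sets at nonsingular points. This produces sets whose degree depends only on $\nu$, and then we can pass to the limit.

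\begin{proposition}\label{Pmax}
Let $\nu$ be as in Proposition~\ref{Psup}, and put $h=P^k-\int\varphi\,d\nu$. There is an algebraic chain for $f$ with marginal $\nu$ and entropy $h$.
\end{proposition}

\begin{proof}
We have $h\ge0$ by Lemma~\ref{Lchain}(iii). If $h=0$, take $\tau_i=\{x_i\}$. Assume $h>0$.

\smallskip
\emph{Step 1: a partition.} Let $U(z)=\Psi_z(\overline B(0,1))$. Choose $c\in(0,1)$ and $\Lambda\subset X$ with $\nu(\Lambda)>0$ such that, for $z\in\Lambda$, the set $U(z)$ contains the closed $d^u$-ball of radius $c$ about $z$, and $d^u(z,y)\le d(z,y)/c$ for $y\in U(z)$. Let $R$ be the first return time to $\Lambda$. Put $\varrho=c^2L^{-R}$ on $\Lambda$ and $\varrho=c$ elsewhere. By Kac's formula, $\log\varrho$ is integrable. By Ma\~n\'e's lemma \cite[Lemma~2]{Ma}, there is therefore a countable partition $\alpha$ with $H_\nu(\alpha)<\infty$ and $\diam\alpha(z)\le\varrho(z)$ almost everywhere.

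For $z\in\Lambda$ and $0<i<R(z)$ define
\[
\Delta(z)=U(z),\qquad\Delta(f^iz)=f^i\big(U(z)\cap\overline B(z,\varrho(z))\big).
\]
For almost every $z$ this gives a compact neighborhood $\Delta(z)$ of $z$ in $W^u(z)$. If $z\in\Lambda$ and $y\in U(z)\cap\overline B(z,\varrho(z))$, then $d^u(f^{R(z)}z,f^{R(z)}y)\le c$. Hence
\begin{equation}\label{fDelta}
f\big(\Delta(z)\cap\overline{\alpha(z)}\big)\subset\Delta(fz)\qquad\text{for $\nu$-a.e.\ }z.
\end{equation}

Fix $r\ge2$ with $Le^{-r\lambda}<1$, and put $q=q(d_0r)$. Let $\Delta'(z)$ be the image under $\Psi_z$ of the closed $1$-neighborhood of $\Psi_z^{-1}\Delta(z)$. Let $\mathcal A(z)\subset\K$ be the family of sets contained in $\Delta'(z)\cap\Psi_z(V')$ for some $V'\in\V_q$. It is closed, by Lemma~\ref{Lalg}(ii). Denote by $\Phi(z,Y)$ the distance in $\K$ from $Y$ to $\mathcal A(z)$. The function $\Phi$ is bounded, measurable in $z$ and $1$-Lipschitz in $Y$.

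\smallskip
\emph{Step 2: magnification.} Fix $j$. Take an algebraic chain for some $f^N$ over $\nu$ with $h(\PP)/N>h-1/j$. From it we retain only $x=x_0$, $K=K_0$, $V=V_0$ and $\F=\F_0$. By Lemma~\ref{Lchain}(i), there is an open set $O$ in a countable base of $M$ such that the event
\[
\{x\text{ is nonsingular in }V,\ \ x\in O,\ \ K\cap\overline O\subset\Delta(x)\}
\]
has positive probability. We condition on this event. Put $x_i=f^ix$, $a_i=\alpha(x_i)$ and
\[
\tau_0=K\cap\overline O,\qquad\tau_{i+1}=f(\tau_i\cap\overline{a_i}).
\]
By \eqref{fDelta}, $x_i\in\tau_i\subset\Delta(x_i)$ for all $i\ge0$.

The laws of the points $x_n$ are bounded by a fixed multiple of $\nu$. This has two consequences. First, their averages converge to $\nu$ in total variation, by the mean ergodic theorem, and the entropies of $\alpha$ for these averages converge to $H_\nu(\alpha)$, by dominated convergence. Second, for every finite measurable function $\psi$, the variables $\psi(x_n)$ are bounded in probability. Applying this to the constants in (U1) for the sets $\Delta(z)$, we find that with probability tending to $1$,
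\begin{equation}\label{fshrink}
d^u(f^iy,x_i)\le ne^{-\lambda(n-i)}\qquad\text{for all }y\in f^{-n}\tau_n,\ 0\le i\le n.
\end{equation}

Put $n'=n+\lceil\sqrt n\rceil$, and let $y_n$ be a point of $f^{-n'}\tau_{n'}$ chosen by a Borel rule. It is a function of $\tau_0,a_0,\dots,a_{n'-1}$. By \eqref{fshrink}, $\PP(x\in B_n(y_n,\e))\to1$ for every $\e>0$. As $\tau_0$ is $\F$-measurable, Lemmas \ref{Lloc} and \ref{Lprop} give
\begin{equation}\label{fent}
\limsup_{n\to\infty}\frac1nH(a_0,\dots,a_{n-1}|\tau_0)\ge h-\frac1j.
\end{equation}

Next, $\Psi_x^{-1}V$ is a smooth submanifold of dimension at most $k$ near $0$. Taylor expansion of a parametrization gives a polynomial map $p:\R^k\to\R^u$ of degree less than $r$ and a finite random constant $C$ with the following property: each $y\in V$ with $d^u(x,y)\le1/C$ is within $d^u$-distance $Cd^u(x,y)^r$ of $\Psi_xp(\R^k)$. Now $f^{-n}\tau_n\subset V$. So by \eqref{fshrink}, with probability tending to $1$, every point of $\tau_n$ is within $d^u$-distance
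\[
Cn^r(Le^{-r\lambda})^n
\]
of a point of $f^n\Psi_xp(\R^k)$. This set lies in $\Psi_{x_n}(V')$ for some $V'\in\V_q$. The displayed quantity tends to $0$, while the reciprocal of the $d^u$-distance from $\Delta(x_n)$ to the complement of $\Delta'(x_n)$ is bounded in probability. So, with probability tending to $1$, the approximating points lie in $\Delta'(x_n)$ and the closure of the set they form belongs to $\mathcal A(x_n)$. We conclude that
\begin{equation}\label{fPhi}
\EE\,\Phi(x_n,\tau_n)\to0\qquad\text{as }n\to\infty.
\end{equation}

\smallskip
\emph{Step 3: the limit.} Each $\tau_i$ is a function of $\tau_0,a_0,\dots,a_{i-1}$. Hence, by \eqref{fent} and \eqref{fPhi}, we can choose $n_j\ge j$ so that, in the notation of Lemma~\ref{Llimit} with $T=\K$,
\[
\frac{\Sigma_j}{n_j}\ge h-\frac2j,\qquad
\|\mu_j-\nu\|+|H_{\mu_j}(\alpha)-H_\nu(\alpha)|+\int\Phi\,d\pi_j\le\frac1j.
\]
That lemma gives a chain for $f$ with marginal $\nu$, entropy at least $h$, and $x_0\in\tau_0$.

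The map $z\mapsto\Phi(z,\cdot)\in C(\K)$ is bounded and measurable, so it can be approximated in $L^1(\nu)$ by continuous maps. Since $\mu_j\to\nu$ in total variation, it follows that $\EE\,\Phi(x_0,\tau_0)=0$. That is, $\tau_0\in\mathcal A(x_0)$ almost surely. Almost every ergodic component has marginal $\nu$, and is algebraic because $K_0\subset\tau_0$. By Lemma~\ref{Lerg} one such component has entropy at least $h$, and equality holds by Lemma~\ref{Lchain}(iii).
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma~\ref{Lupper} gives $h^k_\mu(f)+\int\varphi\,d\mu\le P^k$ for all $\mu\in\M_f(M)$. Take $\nu$, $h$ and the chain of Proposition~\ref{Pmax}. If $h=0$, let $\eta$ be the partition into points. Otherwise take $U$ and $K$ from Lemma~\ref{Lchain}(ii). By Lemmas \ref{Lloc} and \ref{Lprop}(i), the point $x_0$ has local entropy at least $h$ given $\F_0\vee\sigma(U)$. Proposition~\ref{Ppure} then gives $\kappa$ and $\eta$ with $h_\nu(f|\eta)\ge h$. After a null set is discarded, $\eta(y)\subset\kappa(y)$. By the absolute continuity, almost every $\kappa(y)$ lies in an embedded disk of dimension at most $k$ inside an unstable manifold. This manifold contains $y$, so it is $W^u(y)$.
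\end{proof}

\section{Volume growth}\label{Svol}

\begin{proof}[Proof of Theorem C]
Put $h=h^k_\tp(f)$. Yomdin's theorem (\cite{Yo}; see also \cite[Section~4.1]{Bu2}) states that $\chi(f,\sigma)\le h_\tp(f,\sigma([0,1]^\ell))$ whenever $f$ and the $\ell$-disk $\sigma$ are $C^\infty$. In particular $\chi_\ell(f)\le h$ for $\ell\le k$. Take $\nu$ and the chain of Proposition~\ref{Pmax} with $\varphi=0$. We have seen that $h^k_\nu(f)=h$. So it suffices to find the required disks with $\chi(f,\Gamma)\ge h$. If $h=0$, points will do. Assume $h>0$, and let $\ell=\dim V_0$. By Lemmas \ref{Lloc} and \ref{Lprop}(ii), $\ell\ge1$. We write $\mathcal H^\ell$ for $\ell$-dimensional Hausdorff measure.

Fix $0<h'<h$, and take $\e$ and $G_n$ as in \eqref{floc}. Let
\[
Y_n=\Big\{y\in V_n:\ d^u(f^{-i}y,x_{n-i})\le\frac\e3e^{-\lambda i}\text{ for all }i\ge0\Big\}.
\]
By (U1), this is a neighborhood of $x_n$ in $V_n$. So $\mathcal H^\ell(Y_n)>0$ when $x_n$ is nonsingular. By Lemma~\ref{Lchain}(i) and ergodicity, there is $c>0$ such that almost surely $\mathcal H^\ell(Y_n)\ge c$ for infinitely many $n$.

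Let $\PP^*$ be a typical conditional probability given $\F_0$. Under it $K_0$ and $V_0$ are constant, and we discard the null set of realizations for which one of the almost sure statements above fails. Let $z\in K_0$ be nonsingular in $V_0$. Let $\Gamma\subset V_0$ be an embedded $\ell$-disk that is a neighborhood of $z$ in $V_0$, and let $\Gamma'$ be a compact neighborhood of $z$ in the interior of $\Gamma$. Then $\PP^*(x_0\in\Gamma')>0$. So, with positive probability, infinitely many of the events
\[
A_n=G_n\cap\{x_0\in\Gamma'\}\cap\{\mathcal H^\ell(Y_n)\ge c\}
\]
occur. By the Borel--Cantelli lemma, $\PP^*(A_n)\ge n^{-2}$ for infinitely many $n$.

For such an $n$, take a maximal $(n,\e)$ separated set $E$ among the values of $x_0$ on $A_n$. By \eqref{floc}, $\#E\ge n^{-2}e^{nh'}$. For each point of $E$ choose a realization in $A_n$ that starts there, and consider the corresponding set $f^{-n}Y_n\subset V_0$. These sets are pairwise disjoint, since each lies within $d_n$-distance $\e/3$ of its point of $E$. For large $n$ they are contained in $\Gamma$, since they lie within $d^u$-distance $\e e^{-\lambda n}$ of $\Gamma'$. Therefore
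\[
\mathcal H^\ell(f^n\Gamma)\ge c\,n^{-2}e^{nh'}
\]
for infinitely many $n$. Letting $h'$ tend to $h$ along a sequence, we get $\chi(f,\Gamma)\ge h$.

Thus $x_0$ lies on a disk of the required kind almost surely on the event that it is nonsingular in $V_0$. The set of points that lie on such a disk is $f$-invariant and has positive $\nu$-measure. So it has full measure.
\end{proof}

\section{Finite smoothness}\label{Sex}

The example uses a rapidly oscillating curve, as do Margulis's example in \cite{Yo} and Buzzi's in \cite{Bu1}. The oscillations create entropy in a region that no invariant measure sees.

\begin{proof}[Proof of Theorem D]
Let $A$ be the product of two copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, acting on $\T^4$. Let $e_1,e_2$ be unit eigenvectors of the two factors for the eigenvalue $\lambda_0$. Let $S=\R\cup\{\infty\}$ be the projective line, and put $q=3r+1$. Take a smooth function $\phi:S\to\R$ that is supported in $(\lambda_0^{-q},1)$ and takes every value in $[0,1]$. Define a $C^\infty$ diffeomorphism of $\T^4\times S\cong\T^5$ by
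\[
F(z,s)=\big(Az+\phi(s)e_1,\ \lambda_0^qs\big).
\]

Every invariant measure is carried by $\Omega=\T^4\times\{0,\infty\}$, and $F$ is $\lambda_0$-Lipschitz on each component of $\Omega$. The intersection of $\Omega$ with a $C^1$ curve is covered by $O(\lambda_0^n/\e)$ sets of diameter less than $\e\lambda_0^{-n}$. So it has entropy at most $\log\lambda_0$. By Lemma~\ref{Lupper}, $h_\mu(F|\eta)\le\log\lambda_0$ whenever $\mu$ is invariant and almost every element of $\eta$ lies in a $C^1$ curve.

Let $s(t)=t^q\sin(t^{-2})$ and $s(0)=0$. The $i$th derivative of $s$ is $O(|t|^{q-3i})$, so $s$ is $C^r$. Consider the curve $\gamma(t)=(te_2,s(t))$, $0\le t\le1/10$. For large $n$ put $I_n=[\lambda_0^{-n},2\lambda_0^{-n}]$. Suppose that $t\in I_n$ and that $v=\lambda_0^{qn}s(t)$ lies in $(\lambda_0^{-q},1)$. Then the second coordinate of $F^i\gamma(t)$ can belong to the support of $\phi$ only for $i=n$. So the first coordinate of $F^{n+1+i}\gamma(t)$ is
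\[
A^i\big(\phi(v)e_1+\lambda_0^{n+1}te_2\big),\qquad i\ge0.
\]

On each subinterval of $I_n$ of length $8\pi\lambda_0^{-3n}$, the function $t^{-2}$ varies by at least $2\pi$. Hence $\lambda_0^{qn}s(t)$ takes every value in $[-1,1]$ there. The vectors $\phi(v)e_1+\lambda_0^{n+1}te_2$ are therefore $O(\lambda_0^{-2n})$-dense in the rectangle $[0,1]e_1+[\lambda_0,2\lambda_0]e_2$. We can select at least $c\lambda_0^{4n}$ of them, with $c>0$ independent of $n$, whose mutual distances lie between $\lambda_0^{-2n}$ and $1/10$.

The map $A$ multiplies these distances by $\lambda_0$. So each of them falls in $[1/10,\lambda_0/10]$ after at most $2n$ iterations, and there it equals the distance in the torus. Thus $\gamma$ contains a $(3n+2,1/10)$ separated set with at least $c\lambda_0^{4n}$ points, and $h_\tp(F,\gamma)\ge\frac43\log\lambda_0$.

Finally, choose a $C^r$ function $\psi:\T^4\to\R$ with $\psi(te_2)=s(t)$ for $0\le t\le1/10$. The map $G(z,s)=(z,s+\psi(z))$ is a $C^r$ diffeomorphism. It preserves the class of $C^1$ curves, and it sends the $C^\infty$ curve $t\mapsto(te_2,0)$ to $\gamma$. So $f=G^{-1}\circ F\circ G$ has the stated properties.
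\end{proof}

\begin{remark}
The map $F$ itself shows that Theorem~B also fails for $C^\infty$ diffeomorphisms if $C^r$ disks are used on both sides of the formula.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BOB} S. Ben Ovadia and D. Burguet, \emph{Generalized $u$-Gibbs measures for $C^\infty$ diffeomorphisms}, arXiv:2506.18238.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{Bur} D. Burguet, \emph{A proof of Yomdin--Gromov's algebraic lemma}, Israel J. Math. 168 (2008), 291--316.

\bibitem{Bu1} J. Buzzi, \emph{Ergodicit\'e intrins\`eque de produits fibr\'es d'applications chaotiques unidimensionnelles}, Bull. Soc. Math. France 126 (1998), 51--77.

\bibitem{Bu2} J. Buzzi, \emph{Dimensional entropies and semi-uniform hyperbolicity}, arXiv:1102.0612.

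\bibitem{Co} K. Cogswell, \emph{Entropy and volume growth}, Ergodic Theory Dynam. Systems 20 (2000), 77--84.

\bibitem{DQ} C. Dong and Q. Qiao, \emph{Construction of equilibrium states revisited}, arXiv:2510.14313.

\bibitem{DWW} A. Dvoretzky, A. Wald and J. Wolfowitz, \emph{Elimination of randomization in certain statistical decision procedures and zero-sum two-person games}, Ann. Math. Statist. 22 (1951), 1--21.

\bibitem{Fu} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.

\bibitem{GTY} S. Gan, Y. Tong and J. Yang, \emph{Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Part 1}, arXiv:2509.16981.

\bibitem{Gr} M. Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque 145--146 (1987), 225--240.

\bibitem{HHW} H. Hu, Y. Hua and W. Wu, \emph{Unstable entropies and variational principle for partially hyperbolic diffeomorphisms}, Adv. Math. 321 (2017), 31--68; arXiv:1710.02809.

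\bibitem{HW} H. Hu and W. Wu, \emph{Unstable entropy along invariant laminations}, Israel J. Math. (2024).

\bibitem{HWZ} H. Hu, W. Wu and Y. Zhu, \emph{Unstable pressure and u-equilibrium states for partially hyperbolic diffeomorphisms}, Ergodic Theory Dynam. Systems 41 (2021), 3336--3362.

\bibitem{HSX} Y. Hua, R. Saghin and Z. Xia, \emph{Topological entropy and partially hyperbolic diffeomorphisms}, Ergodic Theory Dynam. Systems 28 (2008), 843--862.

\bibitem{KS} B. Kalinin and V. Sadovskaya, \emph{Normal forms for non-uniform contractions}, J. Mod. Dyn. 11 (2017), 341--368; arXiv:1604.03963.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms, Part II}, Ann. of Math. 122 (1985), 540--574.

\bibitem{Ma} R. Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergodic Theory Dynam. Systems 1 (1981), 95--102.

\bibitem{Me} K. Melnick, \emph{Non-stationary smooth geometric structures for contracting measurable cocycles}, Ergodic Theory Dynam. Systems 39 (2019), 392--424.

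\bibitem{Mi} M. Misiurewicz, \emph{A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space}, Ast\'erisque 40 (1976), 147--157.

\bibitem{Ne} S. Newhouse, \emph{Entropy and volume}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 283--299.

\bibitem{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES 50 (1979), 27--58.

\bibitem{Ya} J. Yang, \emph{Entropy along expanding foliations}, Adv. Math. 389 (2021), 107893.

\bibitem{Yo} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\bibitem{Za} Y. Zang, \emph{Entropies and volume growth of unstable manifolds}, arXiv:1912.13189.

\end{thebibliography}

\end{document}
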